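# The strange term for fully nonlinear equations in random perforated media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We homogenize obstacle and Dirichlet problems for uniformly elliptic Isaacs equations in domains with holes of critical size. The operator and the holes are jointly stationary and ergodic. The operator need not be convex, and the holes may cluster and overlap. The effective operator is given by a cell formula with prescribed singularities. For linear equations, the strange term is the mean local capacity weighted by the invariant density. This determines the critical value of Kim, Lee, Lee and Yoo and disproves their conjecture about it. For Pucci's operator, the effect of the holes is neither additive nor Lipschitz. The main new tool is a polynomial estimate for clusters of poles, which replaces subadditivity of capacity.

## 1. Introduction

### 1.1 Previous results

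Periodic holes of radius $\varepsilon^{n/(n-2)}$ and spacing $\varepsilon$ produce an extra zeroth-order term in the Laplace equation, the "strange term" of Cioranescu and Murat [CM]. For variational equations this is now understood for very general random holes. Giunti, Höfer and Velázquez [GHV] allow clustering under a finite mean capacity assumption. See [SZZ, Sa, DFZ] for nonlinear energies, general shapes and nonlocal energies.

Much less is known without an energy.

- Caffarelli and Lee [CL] developed a viscosity method for periodic obstacles. Lee and Lee [LL1] treated fully nonlinear equations with holes of random size centred on a lattice. In these works the operator does not oscillate.
- Kim, Lee, Lee and Yoo [KLLY] let the operator oscillate. They treat linear periodic operators $a(x/\varepsilon):D^2$ with periodic balls, and obtain the limit equation $\bar a:D^2u+\bar\mu(\varphi-u)_+=0$. They do not identify $\bar\mu$ (their $\beta_0$), and conjecture that it is the $\bar a$-capacity of the unit ball.
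- Without holes, Caffarelli, Souganidis and Wang [CSW] homogenized fully nonlinear stationary ergodic equations; see also [AS].

We treat fully nonlinear random operators and clustering random holes together. To my knowledge the result is new already for fully nonlinear periodic operators, for linear random operators, and for Pucci's operator with Poisson holes.

### 1.2 Setting

Let $n\ge2$ and $Q=[0,1)^n$. Let $\mathbb Z^n$ act on a standard Borel probability space, ergodically and preserving the measure. The following data are Borel measurable and jointly stationary.

**The operator.** Let $\mathcal M^+(X)=\Lambda\operatorname{tr}X_+-\lambda\operatorname{tr}X_-$ and $\mathcal M^-(X)=-\mathcal M^+(-X)$. For deterministic $L$ and $\sigma\in(0,1]$, assume:

- **(F1)** $\mathcal M^-(X)\le F(M+X,y)-F(M,y)\le\mathcal M^+(X)$.
- **(F2)** $|F(M,y)-F(M,y')|\le L|y-y'|^\sigma(1+|M|)$.
- **(F3)** $|F(sM,y)-sF(M,y)|\le L|s-1|$ for $s\ge0$.
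- **(F4)** The comparison principle holds for $F(D^2u,y)=f(y)$ in bounded open sets, for continuous $f$.

Conditions (F1)–(F3) hold for $F=\inf_i\sup_j\{a^{ij}(y):M+f^{ij}(y)\}$ with uniformly elliptic, bounded, uniformly Hölder data. Condition (F4) is automatic if $\sigma>1/2$ [IL], or if $F$ is convex or concave [CCKS].

By (F3), the limit $F^\infty(M,y)=\lim_{s\to\infty}s^{-1}F(sM,y)$ exists and $|F-F^\infty|\le L$. Put $F_z=F^\infty(\cdot,z)$.

Armstrong, Sirakov and Smart [ASS] associate with $F_z$ an exponent $\alpha_z\le\bar\alpha:=\Lambda(n-1)/\lambda-1$. When positive, it is the largest $\alpha$ for which $F_z$ has a positive $(-\alpha)$-homogeneous supersolution in $\mathbb R^n\setminus\{0\}$. There is then a unique positive $(-\alpha_z)$-homogeneous solution $\Phi_z\in C^1(\mathbb R^n\setminus\{0\})$ with $\min_{\partial B_1}\Phi_z=1$. For linear operators $\alpha_z=n-2$.

**The holes.** Let $Z\subset\mathbb R^n$ be a locally finite random set. Each $z\in Z$ carries an exponent $\beta_z$ and a shape $K_z$, the closure of a nonempty bounded Lipschitz open set. No uniform Lipschitz bound is required. Put
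$$K_z^\varepsilon=z+\varepsilon^{\beta_z}K_z,\qquad N_z=\max\{1,\max_{\xi\in K_z}|\xi|\},\qquad N(S)=\sum_{z\in S}N_z .$$
We assume:

- **(H1)** $\alpha_z\ge\underline\alpha$ and $\beta_z\ge2/\alpha_z$ for all $z\in Z$, where $\underline\alpha>0$ is deterministic.
- **(H2)** $\mathbb E[N(Z\cap Q)^p]<\infty$.

Here $p=n\gamma$, with $\gamma$ from Theorem 4.1. It depends only on $n,\lambda,\Lambda,L,\sigma,\underline\alpha$; we call such constants *structural*. No separation, mixing or independence is assumed. A Poisson process with i.i.d. shapes and $\mathbb EN_z^p<\infty$ satisfies (H2).

Let $V_z$ solve $F_z(D^2V_z)=0$ outside $K_z$, with $V_z=1$ on $K_z$ and $V_z\to0$ at infinity. The **charge** of the hole is
$$q_z=\lim_{|\xi|\to\infty}\frac{V_z(\xi)}{\Phi_z(\xi)}\quad\text{if }\beta_z=2/\alpha_z,\qquad q_z=0\quad\text{if }\beta_z>2/\alpha_z .$$
In the first case we call the hole *critical*. The limit exists and is positive (Section 3).

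**The cell formula.** Let $t\ge0$. A lower semicontinuous function $w:\mathbb R^n\to[0,\infty]$, finite and continuous off $Z$, is *$(M,t,c)$-admissible* if
$$F(M+D^2w,y)\le c\ \text{ in }\mathbb R^n,\qquad \liminf_{y\to z}\frac{w(y)}{\Phi_z(y-z)}\ge tq_z\ \text{ for all }z\in Z .$$
Differential inequalities are meant in the viscosity sense, with no condition where $w=\infty$. We call the lower limit above the charge of $w$ at $z$. Define
$$\boxed{\ \bar F(M,t)=\inf\{c:\text{ there is an }(M,t,c)\text{-admissible function}\}.\ }\tag{1.1}$$
This quantity is translation invariant, hence almost surely constant.

### 1.3 Results

Let $D$ be a bounded Lipschitz domain and $f,g,\varphi\in C(\bar D)$. Let $T_\varepsilon$ be the union of those holes $\varepsilon K^\varepsilon_z$, with $\varepsilon z\in D$, that are contained in $D$.

**Theorem A.** *Assume (F1)–(F4), (H1) and (H2).*

1. *$\bar F$ is finite and continuous, satisfies (F1) in $M$, and is nondecreasing in $t$. The operator $\bar F(\cdot,0)$ is the homogenized operator without holes. If critical holes occur with positive probability, then $\bar F(M,t)\ge c_0t-C(1+|M|)$ for some $c_0>0$.*

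2. *Let $u_\varepsilon$ be the least supersolution of*
$$F(D^2u_\varepsilon,x/\varepsilon)\le f\ \text{ in }D,\qquad u_\varepsilon\ge\varphi\ \text{ on }T_\varepsilon,\qquad u_\varepsilon\ge g\ \text{ on }\partial D .$$
*Almost surely, for all $D,f,g,\varphi$ and all $\delta>0$,*
$$\sup\{|u_\varepsilon(x)-u(x)|:\ x\in D,\ \operatorname{dist}(x,\varepsilon Z)>\delta\varepsilon\}\to0,$$
*and $u_\varepsilon\to u$ in $L^s(D)$ for all $s<\infty$. Here $u\in C(\bar D)$ is the unique solution of*
$$\bar F\big(D^2u,(\varphi-u)_+\big)=f\ \text{ in }D,\qquad u=g\ \text{ on }\partial D .$$

3. *Suppose (H1) also holds for $F^*(M,y)=-F(-M,y)$, and put $\bar F(M,t)=-\overline{F^*}(-M,-t)$ for $t<0$. Then the solutions of*
$$F(D^2u_\varepsilon,x/\varepsilon)=f\ \text{ in }D\setminus T_\varepsilon,\qquad u_\varepsilon=\varphi\ \text{ on }T_\varepsilon,\qquad u_\varepsilon=g\ \text{ on }\partial D$$
*converge in the same sense to the unique solution of $\bar F(D^2u,\varphi-u)=f$ with $u=g$ on $\partial D$.*

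For a linear operator, let $m>0$ be its stationary invariant density. Thus $\partial_{ij}(a_{ij}m)=0$ and $\langle m\rangle=1$, where $\langle\cdot\rangle=\mathbb E\int_Q$. For a constant matrix $A$, put
$$\operatorname{Cap}_A(K)=\inf\Big\{\int AD\phi\cdot D\phi:\ \phi\in C_c^\infty(\mathbb R^n),\ \phi\ge1_K\Big\}.$$

**Theorem B.** *In Theorem A let $n\ge3$, $F(M,y)=a(y):M$ and $\beta_z=2/(n-2)$. Then*
$$\bar F(M,t)=\bar a:M+\bar\mu\,t,\qquad \bar a=\langle ma\rangle,\qquad \bar\mu=\mathbb E\sum_{z\in Z\cap Q}m(z)\operatorname{Cap}_{a(z)}(K_z).$$
*In the periodic setting of [KLLY], with Hölder coefficients, $\bar\mu=m(0)\operatorname{Cap}_{a(0)}(\bar B_1)$. The ratio $\bar\mu/\operatorname{Cap}_{\bar a}(\bar B_1)$, conjectured there to be $1$, takes every positive value for suitable smooth $a$.*

**Theorem C.** *Let $n\ge3$, $\lambda<\Lambda$ and $F=\mathcal M^-$, so that $\alpha_z=\alpha:=\bar\alpha>n-2$. Take critical holes with $Z=\mathbb Z^n$ and $K_z=\bar B_1$. Then $\bar F(0,t)=t\bar F(0,1)$, while as $t\downarrow0$,*
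$$\bar F(I,t)=n\lambda+\lambda|S^{n-1}|\Big(\frac{\alpha(\alpha+2)}n\,t\Big)^{\frac n{\alpha+2}}+O\big(t^{\frac{n+1}{\alpha+2}}\big).$$
*In particular, $\bar F$ is not Lipschitz, and it is not the sum of a function of $M$ and a function of $t$.*

We do not treat $\alpha_z\le0$, and we do not optimize $p$. Our coefficients are Hölder continuous, whereas [KLLY] allows Dini mean oscillation. Finite mean capacity, which suffices for the Laplacian, does not suffice here (Remark 8.1).

**The method.** The variational proofs discard clusters by using subadditivity of capacity. In nondivergence form, subadditivity is available for convex operators [LL2], but in general a sum of supersolutions is not a supersolution. Section 4 constructs a supersolution with poles on an arbitrary finite set. Its cost is polynomial in the total weight of the poles and independent of their mutual distances. Section 5 uses this supersolution wherever a finite-volume corrector fails.

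We build on the obstacle dichotomy of [CSW], Evans's perturbed test functions [E], and the half-relaxed limits of Barles and Perthame (see [CIL]).

## 2. Standard tools

Write $F[v]=F(D^2v,y)$, $F_M[v]=F(M+D^2v,y)$ and $F^\infty[v]=F^\infty(D^2v,y)$. These operators differ by at most $C(1+|M|)$. Comparison extends to supersolutions with infinite values, by truncating with a paraboloid. We use the following facts from [CC], [CIL] and [GT, Ch. 9].

**(S1)** The Dirichlet problem is uniquely solvable under an exterior cone condition, and solutions are $C^1$ in the interior. The Harnack inequality and the interior and boundary Hölder estimates hold, with the right side measured in $L^n$.

**(S2)** Consider the least supersolution lying above continuous data on finitely many holes, and possibly also above $0$ everywhere. It is continuous, takes its boundary values, and solves the equation wherever no constraint is active. Indeed, every competitor lies above the solution of the perforated Dirichlet problem, so this is an obstacle problem with a continuous obstacle.

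**(S3)** Let $e\ge0$ be bounded and piecewise continuous in a ball $B$ of radius $r$. There is $h\in C^2(B)\cap C(\bar B)$, vanishing on $\partial B$, with
$$\mathcal M^+(D^2h)\le-e,\qquad 0\le h\le Cr^2\Big(\frac1{|B|}\int_Be^n\Big)^{1/n}.$$
To see this, apply the Evans–Krylov theorem and the Alexandrov–Bakelman–Pucci (ABP) estimate to a smooth majorant of $e$. Adding $h$ removes an error $e$ from a supersolution inequality. Subtracting $h$ does the same for a subsolution.

**(S4)** We write $D^2v\le K$ at $y$ if $v$ is touched from above at $y$ by a $C^2$ function with Hessian at most $KI$, where $K\ge0$. If also $F^\infty[w]\le H$, then $F^\infty[v+w]\le H+n\Lambda K$ at $y$.

**Measurability.** Viscosity inequalities can be tested against countably many quadratic polynomials on rational balls. The unique solutions used below therefore have Borel graphs, and so depend in a Borel way on the sample and on $\varepsilon$. An admissible $w$ is determined by the continuous function $\min\{1,\operatorname{dist}(\cdot,Z)\}\arctan w$. Hence events of the form "an admissible function exists" or "for all $\varepsilon<\varepsilon_0$" are analytic or coanalytic. They are measurable once the probability space is completed.

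## 3. One hole

In Sections 3 and 4, the constants $c,C>0$ are structural unless stated otherwise. When working near one point $z\in Z$, we translate it to $0$ and write $\alpha,\Phi$ for $\alpha_z,\Phi_z$. Harnack's inequality, the gradient estimate and Euler's identity give
$$|y|^{-\alpha}\le\Phi\le C|y|^{-\alpha},\qquad \alpha\Phi/|y|\le|D\Phi|\le C|y|^{-\alpha-1}.\tag{3.1}$$

To see that the charge exists, let $a_\ell$ and $b_\ell$ be the minimum and maximum of $V_z/\Phi$ on $\partial B_\ell$, for $\ell>N_z$. By comparison, $a_\ell>0$ is nondecreasing and $b_\ell$ is nonincreasing. Harnack's inequality for $V_z-a_\ell\Phi$ gives $b_{2\ell}-a_\ell\le C(a_{2\ell}-a_\ell)\to0$.

The function $\Phi$ need not be $C^2$, so we regularize by an inf-convolution whose parameter varies with the scale.

**Lemma 3.1.** *Let $0<a\le\bar\alpha$ and $r_1\in(0,\infty]$. Let $\eta:(0,2r_1)\to(0,2]$ satisfy $r|\eta'|+r^2|\eta''|\le C\eta$, and write $\eta=\eta(|y|)$. Suppose $\psi\in C^1(B_{2r_1}\setminus\{0\})$ satisfies*
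$$|D\psi|\le C|y|^{-a-1},\qquad F_z(D^2\psi)\le-c\eta|y|^{-a-2}.$$
*Then, with new constants, there is a continuous $v$ on $B_{r_1}\setminus\{0\}$ such that*
$$\psi-\tfrac14\eta|y|^{-a}\le v\le\psi,\qquad D^2v\le C\eta^{-1}|y|^{-a-2},\qquad \tilde F(D^2v)\le-c\eta|y|^{-a-2}.$$
*The last inequality holds at $y$ for every $\tilde F$ satisfying (F1) and $|\tilde F(X)-F_z(X)|\le c\eta^2|X|$. If $r_1=\infty$, $\eta$ is constant and $\psi$ is $(-a)$-homogeneous, then $v$ is $(-a)$-homogeneous.*

*Proof.* For a small structural $\theta>0$, put
$$K(y)=\frac{|y|^{-a-2}}{\theta\eta(|y|)},\qquad v(y)=\min_{|h|\le|y|/2}\{\psi(y+h)+K(y)|h|^2\}.$$
A minimizer satisfies $|h|\le C\theta\eta|y|\le|y|/4$, which gives the first estimate. The function $y'\mapsto\psi(y+h)+K(y')|y+h-y'|^2$ touches $v$ from above at $y$. Hence $D^2v\le CK$.

Let $\phi$ touch $v$ from below at $y$, and put $X=D^2\phi(y)$. Then $X\le CKI$. Also $\phi-K|h|^2$ touches $\psi(\cdot+h)$ from below. Since $|D^2K|\le CK/|y|^2$,
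$$F_z(X)\le(-c+C\theta)\,\eta|y|^{-a-2}.$$
Fix $\theta$ so that $C\theta\le c/2$.

If $|X|\ge C'K$ with $C'$ large, then $\tilde F(X)\le\mathcal M^+(X)\le-K$. Otherwise $|\tilde F(X)-F_z(X)|\le cC'\eta^2K$. This is absorbed if the constant in the hypothesis on $\tilde F$ is small. ∎

For a measure $\nu$ on $(0,\infty)$ of mass at most one, put
$$\eta_\nu(r)=r^{\sigma/3}+\int\frac{rs}{(r+s)^2}\,d\nu(s).$$
On $(0,1)$ this function satisfies the hypotheses on $\eta$ in Lemma 3.1. Moreover $\int_0^1\eta_\nu(r)\,dr/r\le C$, uniformly in $\nu$.

**Lemma 3.2.** *For $z,z'\in Z$,*
$$|\alpha_z-\alpha_{z'}|\le C|z-z'|^{\sigma/2}.\tag{3.2}$$
*There is a structural $r_0\le1/4$ with the following property. At each $z\in Z$, and for each $\nu$, there are continuous functions $\Psi_\nu,\Psi^-$ on $\bar B_{r_0}\setminus\{0\}$ lying between $\frac12|y|^{-\alpha}$ and $C|y|^{-\alpha}$. Their ratios to $\Phi$ tend to $1$ at $0$, and*
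$$F^\infty[\Psi_\nu]\le-c\eta_\nu|y|^{-\alpha-2},\qquad D^2\Psi_\nu\le C\eta_\nu^{-1}|y|^{-\alpha-2},\qquad F^\infty[\Psi^-]\ge c .\tag{3.3}$$

We write $\Psi^+$ for $\Psi_\nu$ with $\nu=0$, and $\Psi_z^\pm$ for these functions centred at $z$.

*Proof.* As in [ASS], if $\zeta'>0$ and $\zeta''\le0$, then
$$F_z(D^2\zeta(\Phi))\le\lambda\zeta''(\Phi)|D\Phi|^2.$$
The reverse inequality holds when $\zeta''\ge0$.

For a constant $\eta\le1/2$, Lemma 3.1 therefore applies to $\psi=\Phi^{1-\eta}$ with $a=(1-\eta)\alpha_z$. If $\eta=C|z-z'|^{\sigma/2}\le1/2$, it produces a positive homogeneous supersolution for $F_{z'}$. Thus $\alpha_{z'}\ge(1-\eta)\alpha_z$. Symmetry and the boundedness of the exponents give (3.2).

Next, for $s\ge1$ put
$$\zeta_\pm(s)=s\pm\int_1^s\int_0^{\tau^{-1/\alpha}}\eta_\nu(r)\frac{dr}r\,d\tau .$$
Then $1\le\zeta_+'\le C$, $\zeta_\pm(s)/s\to1$ as $s\to\infty$, and $\zeta_\pm''=\mp\eta_\nu(s^{-1/\alpha})/(\alpha s)$.

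By (3.1), Lemma 3.1 applies to $\zeta_+(\Phi)$. For small $r_0$ and $|y|\le r_0$, we have $L|y|^\sigma\le c\eta_\nu(|y|)^2$. So we may take $\tilde F=F^\infty(\cdot,y)$, which gives $\Psi_\nu$.

For $\nu=0$ and $s\ge C$, we have $\zeta_-'\ge\frac12$ and $\zeta_-\ge s/2$. Applying the lemma to $-\zeta_-(\Phi)$ and the dual operator gives $-\Psi^-$. ∎

Call a hole *small* if $N_z\varepsilon^{\beta_z}\le r_0/4$. For a small hole, let $p_z^\varepsilon$ solve
$$F[p]=F(0,y)\ \text{ in }B_{r_0}(z)\setminus K_z^\varepsilon,\qquad p=\varepsilon^{-2}\ \text{ on }K_z^\varepsilon,\qquad p=0\ \text{ on }\partial B_{r_0}(z).$$
Constants solve this equation. Hence $0\le p_z^\varepsilon\le\varepsilon^{-2}$, and $p_z^\varepsilon$ is a supersolution in the whole ball. In particular $F^\infty[p_z^\varepsilon]\le2L$ in the ball, and $F^\infty[p_z^\varepsilon]\ge-2L$ off the hole.

**Lemma 3.3.** *We have $p_z^\varepsilon\le CN_z^{\alpha_z}|y-z|^{-\alpha_z}$. For every $\theta>0$ there is $C_{z,\theta}$ such that, for every $d>0$ and all sufficiently small $\varepsilon$,*
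$$|p_z^\varepsilon-q_z\Phi_z(\cdot-z)|\le\theta\,\Phi_z(\cdot-z)+C_{z,\theta}\qquad\text{for }d\le|y-z|\le r_0 .$$

*Proof.* Take $z=0$. Comparison with $CN_z^\alpha\Psi^+$ gives the first bound.

If the hole is not critical, then $\theta\Psi^+\ge\varepsilon^{-2}$ on it for small $\varepsilon$. Hence $p^\varepsilon\le\theta\Psi^++C(1-|y|^2)$, which suffices.

If it is critical, put $r=\varepsilon^{2/\alpha}$ and $P^\varepsilon(\xi)=\varepsilon^2p^\varepsilon(r\xi)$. Then $0\le P^\varepsilon\le\min\{1,CN_z^\alpha|\xi|^{-\alpha}\}$, and $|F^\infty(D^2P^\varepsilon,r\xi)|\le2L\varepsilon^2r^2$ off $K_z$. By (S1), stability and uniqueness, $P^\varepsilon\to V_z$ locally uniformly.

Thus, for a large fixed $\ell$ and small $\varepsilon$,
$$(q_z-\theta)\Psi^-\le p^\varepsilon\le(q_z+\theta)\Psi^+\quad\text{on }\partial B_{\ell r}.$$
We may assume $\theta<q_z$. After adding fixed paraboloids, comparison extends these bounds to $B_{r_0}\setminus B_{\ell r}$, up to an additive constant independent of $\varepsilon$. Since $\Psi^\pm/\Phi\to1$ and $\theta$ is arbitrary, the claim follows. ∎

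## 4. Clusters

Let $S\subset Z$ be finite and nonempty. An **$H$-barrier** for $S$ is a compactly supported continuous function $w:\mathbb R^n\to[0,\infty]$, finite off $S$, such that
$$F^\infty[w]\le H,\qquad\liminf_{y\to z}|y-z|^{\alpha_z}w(y)\ge N_z^\gamma\quad(z\in S).$$
It *has radii* $(\rho_z)_{z\in S}$ if, for every $z\in S$, the connected component of $\operatorname{supp}w$ containing $z$ lies in $\bar B_{\rho_z}(z)$.

**Theorem 4.1.** *There are structural constants $A\ge1$ and $\gamma\ge\bar\alpha$ such that, whenever $H\ge AN(S)^\gamma$, the set $S$ has an $H$-barrier with radii*
$$\rho_z=\big(AN(S)^\gamma/H\big)^{1/(\alpha_z+2)} .$$

We first show how to make supports disjoint without enlarging the radii.

**Lemma 4.2.** *Let $Y\subset Z$. Let $\mathcal A$ be a family of nonempty finite subsets of $Y$ that contains all singletons, with each point in only finitely many members. Suppose each $J\in\mathcal A$ has an $H_J$-barrier $w_J$ with radii $\rho_{J,z}$. Put $O_J=\bigcap_{z\in J}\bar B_{\rho_{J,z}}(z)$, and assume*
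$$O_J\cap O_{J'}\ne\emptyset\ \Longrightarrow\ J\cup J'\in\mathcal A .$$
*Then $Y$ has a partition into sets $J\in\mathcal A$ with barriers $W_J$ supported in pairwise disjoint compact sets $E_J\subset O_J$, and*
$$F^\infty[W_J]\le\max\{H_{J'}:J\subset J'\in\mathcal A\}.$$

*Proof.* Put $\tilde w_J=\min\{w_{J'}:J\subset J'\in\mathcal A\}$. This is a barrier for $J$ with the stated bound, and it increases with $J$.

Call $J$ a *cluster* if it lies in a single component $E_J$ of $\operatorname{supp}\tilde w_J$. Singletons are clusters. Since $\tilde w_J\le w_J$, we have $E_J\subset O_J$.

Suppose two clusters satisfy $E_J\cap E_{J'}\neq\emptyset$. Then $J\cup J'\in\mathcal A$, and the connected set $E_J\cup E_{J'}$ lies in $\operatorname{supp}\tilde w_{J\cup J'}$. So $J\cup J'$ is a cluster. It follows that the maximal clusters partition $Y$ and have disjoint sets $E_J$.

Set $W_J=\tilde w_J1_{E_J}$. Near a point where $\tilde w_J>0$, it agrees either with $\tilde w_J$ or with $0$. At a zero of $\tilde w_J$, it is continuous and touches $\tilde w_J$ from below. Hence it is a barrier. ∎

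*Proof of Theorem 4.1.* We use induction on $\#S$. The argument includes the case $\#S=1$, where all sums below are empty.

We will choose small constants $c_1,c_2$, then put $A=(c_2c_1^{\bar\alpha+2})^{-1}$, and finally choose $\gamma$ large. The constants $c,C$ below do not depend on these choices.

**Step 1: choice of a centre.** Among the closed balls centred in $S$ that carry more than half of the weight $N(S)$, choose one of least radius $r_*\ge0$. Translate its centre to $0$, and write $\alpha=\alpha_0$. For $z\in S\setminus\{0\}$,
$$N\big(S\cap\bar B_{|z|/3}(z)\big)\le N(S)/2.\tag{4.1}$$
Otherwise this ball would meet $\bar B_{r_*}$ and have radius at least $r_*$, giving $|z|\le2|z|/3$.

Put $\rho=c_1\rho_0$. If $|z|\le\rho_0$, then (3.2) and $\rho_0\le1$ give $\rho_z=\rho_0^{(\alpha+2)/(\alpha_z+2)}\ge c\rho_0$. We can therefore fix $c_1\le r_0$ so that
$$8\rho\le\rho_z\qquad\text{for }z\in S\cap B_{4\rho}.\tag{4.2}$$
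Define
$$P=c_2H\rho^{\alpha+2}\ge N(S)^\gamma,\qquad h(r)=P\min\{r,\rho\}^{-\alpha-2}.$$
Thus $h\ge c_2H$, with equality for $r\ge\rho$.

**Step 2: the remaining poles.** For nonempty $J\subset S\setminus\{0\}$, put
$$r_J=\min_{z\in J}|z|,\qquad \mu_J=N(J)/N(S).$$
Let $\mathcal A$ consist of those $J$ with $\operatorname{diam}J\le r_J/3$. By (4.1), $\mu_J\le1/2$ for $J\in\mathcal A$.

Require $2^{-\gamma}\le c_2$. Then $h(r_J)\ge AN(J)^\gamma$. By induction, $J$ has an $h(r_J)$-barrier with radii
$$\rho_{J,z}=\big(AN(J)^\gamma/h(r_J)\big)^{1/(\alpha_z+2)}\le\rho_z .$$
Using (3.2) when $r_J\le1$, we also obtain
$$\Big(\frac{\rho_{J,z}}{r_J}\Big)^{\alpha_z+2}\le A\mu_J^\gamma\,\frac{\min\{r_J,\rho\}^{\alpha+2}}{r_J^{\alpha_z+2}}\le CA\mu_J^\gamma .$$
For $\gamma\ge2(\bar\alpha+2)$ it follows that
$$\rho_{J,z}\le\tau\mu_J^2r_J,\qquad\tau:=(CA)^{1/2}\,2^{2-\gamma/(\bar\alpha+2)} .\tag{4.3}$$
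The number $\tau$ is as small as we wish when $\gamma$ is large.

For small $\tau$, (4.3) verifies the hypothesis of Lemma 4.2. From now on, $J$ ranges over the resulting partition of $S\setminus\{0\}$. If $J\subset J'\in\mathcal A$, then $r_{J'}\ge\frac34r_J$. Hence $F^\infty[W_J]\le Ch(r_J)$.

**Step 3: the central pole.** We make the central supersolution more strict on the scales where the other poles lie. Take
$$\nu=\sum_J\mu_J\delta_{r_J},\qquad\eta=\eta_\nu .$$
Then
$$\sum_{J:\ r_J/2\le r\le3r_J/2}\mu_J\le C\eta(r).\tag{4.4}$$

Let $\chi\in C_c^\infty(B_\rho)$ be nonnegative, equal to $1$ on $B_{\rho/2}$, with $|D^2\chi|\le C\rho^{-2}$. Choose $C_1$ so that $C_1\rho^{-\alpha}>\Psi_\nu$ on $\partial B_{\rho/2}$. Define
$$v=\begin{cases}P\Psi_\nu&\text{in }B_{\rho/2},\\ P\min\{\Psi_\nu,\ C_1\rho^{-\alpha}\chi\}&\text{in }B_\rho\setminus B_{\rho/2},\\ 0&\text{elsewhere.}\end{cases}$$
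By (3.3), $D^2v\le Ch(|y|)/\eta(|y|)$ in $B_\rho\setminus\{0\}$. By (4.4), $\eta(|y|)\ge c\mu_J$ on $E_J$.

The sets $E_J$ are disjoint. So (3.3) and (S4) show that $W_0=v+\sum_JW_J$ satisfies
$$F^\infty[W_0]\le\begin{cases}-c\,\eta(|y|)h(|y|)&\text{in }B_{\rho/2}\setminus\bigcup_JE_J,\\ C_2\,\mu_J^{-1}h(r_J)&\text{on }E_J,\text{ if }r_J\le2\rho,\\ Cc_2H&\text{elsewhere.}\end{cases}\tag{4.5}$$

**Step 4: removing the errors on $E_J$.** For $0<s\le1/4$ there is a nonnegative $b_s\in C_c^\infty(B_1)$ with
$$\mathcal M^+(D^2b_s)\le-1_{\bar B_s}+Cs\,1_{B_1}.$$
Indeed, multiply the concave function $Cs\big(2-\sqrt{s^2+|y|^2}\big)$ by a fixed cutoff equal to $1$ on $B_{1/2}$.

Choose $z_J\in J$ with $|z_J|=r_J$, and put $s_J=2\tau\mu_J^2$. Define
$$b(y)=2C_2\sum_{r_J\le2\rho}\mu_J^{-1}h(r_J)\Big(\frac{r_J}2\Big)^2\,b_{s_J}\Big(\frac{y-z_J}{r_J/2}\Big).$$
By (4.3), (4.4) and the subadditivity of $\mathcal M^+$,
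$$\mathcal M^+(D^2b)\le-2C_2\sum_{r_J\le2\rho}\mu_J^{-1}h(r_J)1_{E_J}+C\tau\,\eta(|y|)h(|y|)\,1_{B_{3\rho}} .$$

Add this to (4.5). If $\tau$ is small, $W=W_0+b$ satisfies $F^\infty[W]\le0$ in the first two regions of (4.5). In the third it satisfies $F^\infty[W]\le Cc_2H$. We fix $c_2$ so that $Cc_2\le1$, and then fix $\gamma$ to meet all the requirements above. Since $P\ge N_0^\gamma$, the function $W$ is an $H$-barrier for $S$.

**Step 5: the radii.** The support of $W$ lies in $\bar B_{3\rho}\cup\bigcup_JE_J$. By (4.3), each of its components lies either in $B_{4\rho}$ or in a single $E_J$. In the first case the required radius bound follows from (4.2). In the second it follows from $\rho_{J,z}\le\rho_z$. ∎

We now pass to all of $Z$. For $y\in j+Q$ with $j\in\mathbb Z^n$, define
$$\Theta(y)=\big(1+N(Z\cap B_{3n}(j))\big)^\gamma,\qquad \underline G(y)=\max_{z\in Z,\ |y-z|\le r_0}N_z^{\alpha_z}|y-z|^{-\alpha_z},$$
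with $\max\emptyset=0$. Both functions are stationary, and $\mathbb E\,\Theta(0)^n<\infty$ by (H2).

**Corollary 4.3.** *Let $0<\delta\le1/4$. There is a continuous $G:\mathbb R^n\to[0,\infty]$ with*
$$F^\infty[G]\le C_\delta\Theta,\qquad G\ge\underline G-C_\delta\Theta .$$
*It vanishes outside a set $E\subset Z+\bar B_\delta$, which is a locally finite disjoint union of compact sets of diameter at most $2\delta$.*

*Proof.* Let $\mathcal A$ be the family of nonempty subsets of $Z$ of diameter at most $1$. Put $H_J=A\delta^{-\bar\alpha-2}N(J)^\gamma$. Theorem 4.1 gives barriers with radii at most $\delta$, so Lemma 4.2 applies. Put $G=\sum W_J$ and $E=\bigcup E_J$.

In $B_{r_0}(z)$ we have $F^\infty[G]\le\theta$, where $\theta=C_\delta N(Z\cap\bar B_{3/2}(z))^\gamma\le C_\delta\Theta$. Comparison in the punctured ball gives
$$G\ge cN_z^\gamma\Psi_z^--C\theta(1-|y-z|^2).$$
Multiplying $G$ by a structural constant finishes the proof. ∎

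We will not need $G$ to be measurable or stationary. Two further facts will be used repeatedly.

**(G1)** For every ball $B_r(y)$ there is an open set $U$ with $B_r(y)\subset U\subset B_{r+1}(y)$ and $\partial U\cap E=\emptyset$. Take a small neighbourhood of the union of $\bar B_r(y)$ and the sets $E_J$ that meet it.

**(G2)** Almost surely, for every $r$, all holes centred in $B_{r/\varepsilon}$ are small once $\varepsilon$ is small, and $\varepsilon^2G\ge1/2$ on them. Indeed, the ergodic theorem for $\Theta^n$ gives $\max_{B_{2r/\varepsilon}}\Theta=O(1/\varepsilon)$. Moreover $(N_z\varepsilon^{\beta_z})^{\alpha_z}\le\varepsilon^2\Theta(z)$, and $\underline G\ge\varepsilon^{-2}$ on small holes.

## 5. Correctors

From now on, constants may also depend on $M,t,c,\delta$.

Some properties of $\bar F$ follow directly from (1.1). If $w$ is admissible, then $w+|y|^2$ attains its minimum, so $\bar F(M,t)\ge-C(1+|M|)$. The function $\bar F$ is nondecreasing in $t$, and $\bar F(M+X,t)\le\bar F(M,t)+\mathcal M^+(X)$. Replacing $w$ by $sw$ gives
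$$\bar F(sM,st)\le s\bar F(M,t)+L|s-1|\qquad(s>0).$$
Consequently $\bar F$ is continuous at every point with $t>0$ where it is finite. Finiteness, and continuity at $t=0$, are proved in Section 5.3.

### 5.1 A finite-volume dichotomy

Fix $M$ and $c$. When all holes centred in $B_{R-1}$ are small, let $w^\varepsilon_{R,t}$ be the least nonnegative supersolution of $F_M[w]\le c$ in $B_R$ that is at least $t\varepsilon^{-2}$ on these holes.

This function is nondecreasing in $R$ and $t$. It vanishes on $\partial B_R$ and is at most $t\varepsilon^{-2}+CR^2$. Off the holes it solves $F_M[w]=c$ where it is positive. At its zeros, which are minima, $F_M[w]\ge F(M,y)$.

**Lemma 5.1.** *The following hold almost surely.*

1. *If $c<\bar F(M,t)$, there is $R$ such that $w_{R,t}^\varepsilon>0$ on $\bar Q$ for all small $\varepsilon$.*
2. *If $c>\bar F(M,t)$, there is $k<\infty$ with the following property. For every large $R$ there is $t'\in(t,t+1)$ such that, for all small $\varepsilon$,*
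$$w_{R,t'}^\varepsilon\le k+t_*\underline G\quad\text{on }\bar Q .$$
*Here $t_*=C(t+1)\ge2(t+1)$ is deterministic.*

*Proof.* (1) Suppose not. Then there are $R\to\infty$ and $\varepsilon_R\to0$ such that $w_R=w^{\varepsilon_R}_{R,t}$ vanishes somewhere in $\bar Q$.

Fix a sphere that encloses $\bar Q$ and misses $Z$. By the minimum principle, the minimum of $w_R$ on this sphere is bounded independently of $R$. Off the holes, $|F^\infty[w_R]|\le C$. Since $\mathbb R^n\setminus Z$ is connected, the Harnack and Hölder estimates give a subsequence that converges locally uniformly there.

The lower half-relaxed limit $w$ of this subsequence is a nonnegative supersolution in all of $\mathbb R^n$. Comparison in $B_{r_0}(z)\setminus K_z^{\varepsilon_R}$ gives $w_R\ge tp_z^{\varepsilon_R}-C$. By Lemma 3.3, $w$ has charge at least $tq_z$ at each $z$. Thus $w$ is $(M,t,c)$-admissible, a contradiction.

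(2) Take an $(M,t_1,c)$-admissible $w$, where $t_1>t$ if $t>0$, and $t_1=0$ if $t=0$. Put
$$d_z=\min\{r_0,\tfrac13\operatorname{dist}(z,Z\setminus\{z\})\}.$$
The closed balls $\bar B_{d_z}(z)$ are disjoint. Fix $R$.

*Making the charge inequalities strict.* Consider $z\in Z\cap B_{R-1}$ with $tq_z=0$. In $B_{d_z}(z)$, replace $w$ by the solution of $F_M[\cdot]=c$ with the same boundary values. The result is still a supersolution, is at least $-C$, and is differentiable at $z$.

Let $\ell$ be its tangent plane at $z$. Then
$$e_s:=s^2+\sup_{B_{2s}(z)}|w-\ell|=o(s)\qquad(s\to0).$$
For small $\tau>0$, the function
$$\phi=\ell+e_s\big(2|y-z|^2/s^2-4\big)+\tau\Psi_z^+$$
is below $w$ on $\partial B_s(z)$ and above $w$ on $\partial B_{2s}(z)$. Replace $w$ by $\phi$ in $B_s(z)$, and by $\min\{w,\phi\}$ in $B_{2s}(z)\setminus B_s(z)$.

This creates a positive charge at $z$. The error in the supersolution inequality is at most $Ce_ss^{-2}1_{B_{2s}(z)}$, whose $L^n$ norm is $O(e_s/s)=o(1)$. There are finitely many such $z$. For small $s$, we can therefore remove all the errors by (S3), with $h\le1$.

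After adding a constant, we obtain a supersolution $\tilde w\ge0$ in $B_R$ with charge strictly greater than $tq_z$ at every $z\in Z\cap B_{R-1}$. Outside the balls $B_{d_z}(z)$ it satisfies $\tilde w\le w+C$, with $C$ independent of $R$.

*Replacing poles by holes.* Choose $t'\in(t,t+1)$ so that these charges exceed $t'q_z$. For $C'$ large and independent of $R$, put
$$\pi_z=t'p_z^\varepsilon+C'(1-|y-z|^2)+\max_{\partial B_{d_z}(z)}w .$$
Then $F_M[\pi_z]\le c$, $\pi_z\ge t'\varepsilon^{-2}$ on $K_z^\varepsilon$, and $\pi_z>\tilde w$ on $\partial B_{d_z}(z)$. By Lemma 3.3, there is $d_z'<d_z$ such that $\pi_z<\tilde w$ on $\partial B_{d_z'}(z)$ for all small $\varepsilon$.

Replace $\tilde w$ by $\pi_z$ in $B_{d'_z}(z)$, and by $\min\{\tilde w,\pi_z\}$ in the remaining annulus. For small $\varepsilon$, the resulting supersolution dominates $w_{R,t'}^\varepsilon$. It is at most $\pi_z$ in $B_{d_z}(z)$, and at most $w+C$ outside these balls. Only finitely many of the balls meet $\bar Q$, so the first bound of Lemma 3.3 proves the claim. ∎

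### 5.2 Gluing

Fix $\delta$, and let $G,E$ be as in Corollary 4.3.

**Proposition 5.2.** *Fix $M$, $t\ge0$, $c$ and $\eta>0$. Almost surely, for every $D$ and every ball $B\Subset D$ of radius $r$, the following hold for all small $\varepsilon$.*

**(a)** *If $c>\bar F(M,t)$, there is a continuous $v:\bar B\to[0,\infty]$ with*
$$F(M+D^2v,x/\varepsilon)\le c+\eta\ \text{ in }B,\qquad v\ge t'\ \text{ on }T_\varepsilon\cap B,\qquad v\le\eta r^2\ \text{ off }\varepsilon E .$$
*Here $t'>t$ is deterministic and independent of $D$ and $B$.*

**(b)** *If $c<\bar F(M,t)$, there is $v\in C(\bar B)$ with*
$$F(M+D^2v,x/\varepsilon)\ge c\ \text{ in }B\setminus T_\varepsilon,\qquad-\eta r^2\le v\le t,$$
*and $v\le0$ within distance $\varepsilon$ of $\partial B$. If $t=0$, the differential inequality holds in all of $B$.*

*Proof.* (a) Fix $\theta>0$ with $2n\Lambda\theta\le\eta$ and $n\theta\le1$. Let $\mathcal E$ be the event that, for all $\varepsilon<\varepsilon_0$, the function $w^\varepsilon_{R,t'}$ is defined and
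$$w_{R,t'}^\varepsilon+1<k+t_*(\underline G-C_\delta\Theta)\quad\text{on }\bar Q .\tag{5.1}$$

Choose deterministic parameters in the following order: first $k$ large, then $R$ large with $\theta(R-4)^2>k$, then $t'>t$ close to $t$, and finally $\varepsilon_0$ small. By Lemma 5.1(2), this makes $\mathbb P(\mathcal E^c)$ as small as we wish. The same is then true of $\mathbb E[\Theta(0)^n1_{\mathcal E^c}]$.

Call $j\in\mathbb Z^n$ *good* if $\mathcal E$ holds for the medium seen from $j$. For good $j$, let $w_j$ be the corresponding function on $B_R(j)$, and put $v_j=w_j+\theta|y-j|^2$. By (G1), choose an open $U_j$ with
$$B_{R-4}(j)\subset U_j\subset B_{R-3}(j),\qquad \partial U_j\cap E=\emptyset.$$
Define
$$W(y)=\min\Big\{k+t_*G(y),\ \min_{j\text{ good},\ y\in U_j}v_j(y)\Big\}.$$

On $\partial U_j$ we have $v_j>k=k+t_*G$, so $W$ is continuous. On a good cube $j+Q$, (5.1) shows that the minimum is attained by one of the functions $v_i$. Hence
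$$F_M[W]\le c+\eta+C\Theta\,1_{\text{bad cubes}},$$
where $C$ does not depend on $k,R,t',\varepsilon_0$.

Also $W\le k$ off $E$. By (G2), $W\ge t'\varepsilon^{-2}$ on $T_\varepsilon/\varepsilon$. Here we use that a small hole meeting $U_j$ is centred in $B_{R-1}(j)$.

Put $v=\varepsilon^2W(\cdot/\varepsilon)+h$, where $h$ removes the error on the bad cubes as in (S3). The ergodic theorem gives
$$\limsup_{\varepsilon\to0}\ \sup_B h\le Cr^2\,\mathbb E[\Theta(0)^n1_{\mathcal E^c}]^{1/n}.$$
Our choice of parameters makes this at most $\eta r^2/2$.

(b) Now let $\mathcal E$ be the event that $w_{R,t}^\varepsilon$ is defined and positive on $\bar Q$ for all $\varepsilon<\varepsilon_0$. By Lemma 5.1(1), $\mathbb P(\mathcal E^c)$ can be made as small as we wish.

Extend the corresponding functions $w_j$ by zero. Let $W$ be their maximum over all good $j$ with $B_{R+1}(j)\subset B/\varepsilon$. Off $T_\varepsilon/\varepsilon$, and everywhere if $t=0$,
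$$F_M[W]\ge c-C1_{\{W=0\}} .$$
The set $\{W=0\}$ lies in the bad cubes and a boundary layer of fixed width. Their asymptotic density in $B/\varepsilon$ is $\mathbb P(\mathcal E^c)$. With $h$ from (S3), the function
$$v=\varepsilon^2W(\cdot/\varepsilon)-h-C\varepsilon^2R^2$$
has all the required properties. ∎

### 5.3 Properties of $\bar F$

**Lemma 5.3.** *Let $t'>t\ge0$, $\eta>0$ and $D=B_1$. Suppose that almost surely, for every $r<1$ and all small $\varepsilon$, there is $V\ge0$ with*
$$F(M+D^2V,x/\varepsilon)\le c\ \text{ in }B_r,\qquad V\ge t'\ \text{ on }T_\varepsilon\cap B_r,\qquad\inf_{B_{r/2}}V\le\eta r^2 .$$
*Then $\bar F(M,t)\le c+8n\Lambda\eta$.*

*Proof.* Suppose not, and choose $r$ with $t+4\eta r^2\le t'$. Take $v$ from Proposition 5.2(b), with the constant $c+8n\Lambda\eta$. Comparison in $B_r\setminus T_\varepsilon$ gives $V\ge v+4\eta(r^2-|x|^2)$. The right side is at least $2\eta r^2$ on $B_{r/2}$, a contradiction. ∎

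**Finiteness.** Take $V=2(t+1)\varepsilon^2G(\cdot/\varepsilon)+h$, where $h$ removes the error $C\Theta(\cdot/\varepsilon)$. Lemma 5.3 applies with $t'=t+1$, $c=0$ and $\eta=C\,\mathbb E[\Theta(0)^n]^{1/n}$.

**Continuity at $t=0$.** Let $c>\bar F(M,0)$ and $\eta>0$. Proposition 5.2(a) and Lemma 5.3 give $t'>0$ with $\bar F(M,t'/2)\le c+C\eta$. Monotonicity in $t$ now gives continuity.

**Linear growth.** Suppose critical holes occur. Choose $q_*>0$ so that $Z'=\{z:q_z>q_*\}$ has positive intensity. Choose $C_0$ and $r_1>0$ so that $\psi_z=q_*(\Psi_z^--C_0)$ is negative on $\partial B_{r_0}(z)$ and positive in $B_{2r_1}(z)$.

Let $v$ be the maximum of $0$ and the functions $\psi_z$ with $z\in Z'\cap B_{R-1}$. Off $Z'$, (3.3) gives $F^\infty[v]\ge e$. Here $e\ge0$ can be taken smooth, and equal to a fixed positive constant on the corresponding balls $B_{r_1}(z)$.

Solve $\mathcal M^-(D^2h)=-e$ in $B_R$ with zero boundary values. The Fabes–Stroock inequality ([FS]; see also [CSW]) states that if $h\ge0$ and $\mathcal M^-(D^2h)\le-1_Y$ in $B_R$, with $Y\subset B_{R/2}$, then $h\ge C^{-1}R^2(|Y|/|B_R|)^C$ in $B_{R/2}$. By the ergodic theorem, our $h$ therefore satisfies $h\ge c_1R^2$ in $B_{R/2}$ for large $R$, with $c_1>0$ deterministic. Also $F^\infty[v+h]\ge0$ off $Z'$.

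Let $w$ be $(M,t,c)$-admissible with $t>0$. Then $w-tv\to+\infty$ at the poles of $v$, and comparison gives
$$w\ge t(v+h)-\frac{c+C(1+|M|)}{2n\lambda}\,(R^2-|y|^2)\quad\text{in }B_R,$$
with $C$ structural. Evaluate at a fixed point outside $Z$, divide by $R^2$, and let $R\to\infty$. This yields $c\ge2n\lambda c_1t-C(1+|M|)$.

## 6. Proof of Theorem A

We work on the event of probability one where (G2), the ergodic limits used below, and Proposition 5.2 hold for all rational parameters.

**Comparison for the limit equation.** Let $H(M,t)$ be continuous, uniformly elliptic in $M$ and nondecreasing in $t$. Let $u$ be a subsolution and $v$ a supersolution of $H(D^2u,\varphi-u)=f$, with $u\le v$ on $\partial D$. Suppose $\max(u-v)>0$.

For small $\theta>0$, maximize $u(x)+\theta|x|^2-v(x')-k|x-x'|^2$. For large $k$, the maximum is interior and $\varphi(x)-u(x)\le\varphi(x')-v(x')$. The theorem on sums [CIL] and the monotonicity of $H$ give $2n\lambda\theta\le f(x')-f(x)$. The right side tends to $0$ as $k\to\infty$, a contradiction.

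**The obstacle problem.** Comparison with paraboloids shows that the $u_\varepsilon$ are uniformly bounded. Define
$$u^*(x)=\limsup_{\varepsilon\to0,\ x'\to x,\ x'\notin\varepsilon E}u_\varepsilon(x'),\qquad u_*(x)=\liminf_{\varepsilon\to0,\ x'\to x}u_\varepsilon(x').$$

*Boundary values.* Let $e_\varepsilon\ge C\Theta(\cdot/\varepsilon)$ be smooth and bounded in $L^n(D)$. Let $h_\varepsilon$ solve $\mathcal M^+(D^2h_\varepsilon)=-e_\varepsilon$ with $h_\varepsilon=g$ on $\partial D$. For $t$ large, and then $C$ large, (G2) and comparison give
$$u_\varepsilon\le h_\varepsilon+t\varepsilon^2G(\cdot/\varepsilon).$$
By (S1), the $h_\varepsilon$ are equicontinuous at $\partial D$. Hence $u^*\le g$ on $\partial D$. Comparison with the solution of $\mathcal M^-(D^2h)=C$, $h|_{\partial D}=g$, gives $u_*\ge g$ on $\partial D$.

*$u^*$ is a subsolution.* Suppose this fails at $x_0$, and put $t_0=(\varphi-u^*)_+(x_0)$. By continuity of $\bar F$, there are $\theta>0$ and a quadratic polynomial $P$ with rational Hessian $M$ such that
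$$P(x_0)=u^*(x_0),\qquad u^*\le P-\theta|x-x_0|^2\ \text{ near }x_0,\qquad\bar F(M,t_0)<f(x_0).$$
Choose rational numbers $t>t_0$, $c>\bar F(M,t)$ and $0<\eta<\theta/8$ with $c+\eta<f(x_0)$. For small $r$, we have $f>c+\eta$ and $P+t-\theta r^2/2>\varphi$ on $B_{2r}(x_0)$.

Take $v$ from Proposition 5.2(a) on this ball. By (G1), choose $U$ with $B_r(x_0)\subset U\subset B_{r+\varepsilon}(x_0)$ and $\partial U\cap\varepsilon E=\emptyset$. For small $\varepsilon$, the inequality
$$u_\varepsilon\le P+v-\theta r^2/2\tag{6.1}$$
holds on $\partial U$. It also holds on the contact set $\{x\in T_\varepsilon\cap U:u_\varepsilon=\varphi\}$. Elsewhere $u_\varepsilon$ solves the equation, so (6.1) holds throughout $U$.

Taking limits at points outside $\varepsilon E$ gives $u^*(x_0)\le P(x_0)+4\eta r^2-\theta r^2/2$, a contradiction.

*$u_*$ is a supersolution.* Suppose this fails at $x_0$, and put $t_0=(\varphi-u_*)_+(x_0)$. We obtain $\theta>0$ and $P$ as before, now with
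$$P(x_0)=u_*(x_0),\qquad u_*\ge P+\theta|x-x_0|^2\ \text{ near }x_0,\qquad\bar F(M,t_0)>f(x_0).$$
If $t_0>0$, choose a rational $t\in(0,t_0)$ close to $t_0$. If $t_0=0$, take $t=0$. Choose rational numbers $c\in(f(x_0),\bar F(M,t))$ and $0<\eta<\theta/2$.

Take $v$ from Proposition 5.2(b) on a small ball $B_r(x_0)$. For small $\varepsilon$,
$$u_\varepsilon\ge P+v+\theta r^2/2\tag{6.2}$$
on the boundary of the ball. If $t_0>0$ and $r$ is small, (6.2) also holds on the holes, because $v\le t$ and $u_\varepsilon\ge\varphi$ there. If $t_0=0$, both differential inequalities hold across the holes.

In either case, comparison gives (6.2) in the ball. Thus $u_*(x_0)\ge P(x_0)+(\theta/2-\eta)r^2$, a contradiction.

*Conclusion.* Comparison gives $u^*\le u_*$. So both equal the unique solution $u$, and $u_\varepsilon\to u$ uniformly off $\varepsilon E\subset\varepsilon(Z+\bar B_\delta)$. The last set has asymptotic density at most $C\delta^n$. Since $\delta$ is arbitrary, convergence in $L^s$ follows. This proves part 2.

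Taking $\varphi$ very negative shows that $\bar F(\cdot,0)$ is the homogenized operator without holes. Together with Section 5.3, this proves part 1.

**The Dirichlet problem.** The last observation, applied to $F$ and to $F^*$, gives $\bar F(M,0)=-\overline{F^*}(-M,0)$. Hence the extended $\bar F$ is continuous, and nondecreasing in $t\in\mathbb R$.

Let $E^*$ be the set of Corollary 4.3 for $F^*$, and now define $u_*$ using only points outside $\varepsilon E^*$. For small $\delta$, the set $Z+\bar B_\delta$ has density less than one. So we still have $u_*\le u^*$.

The upper boundary barrier applies without change. So does the subsolution argument, at points where $\varphi\ge u^*$.

The supersolution argument applies at points where $\varphi>u_*$. One replaces the ball by a set $U$ with $B_{r-\varepsilon}(x_0)\subset U\subset B_r(x_0)$ and $\partial U\cap\varepsilon E^*=\emptyset$. Proposition 5.2(b) gives $v\le0$ on $\partial U$, as needed.

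The lower boundary barrier and the two remaining cases follow by applying these statements to $-u_\varepsilon$ and $F^*$. Comparison then proves part 3. ∎

## 7. Linear equations: proof of Theorem B

We use two known facts for Hölder coefficients.

First, the invariant density $m$ exists, is unique [PV], and is continuous [Sj]. For every bounded, uniformly Hölder, stationary $e$, the operator $a:M+e$ homogenizes to $\bar a:M+\langle me\rangle$ [PV, CSW].

Second, let $\mathcal G_z$ be the Green function of $B_{r_0}(z)$ with pole $z$. Away from $z$, it is a limit as $s\to0$ of the solutions of
$$a:D^2\mathcal G^s=-|B_s|^{-1}1_{B_s(z)}$$
with zero boundary values [HK]. At $z$, it is asymptotic to the fundamental solution $\Gamma_z$ of $-a(z):D^2$ [DKL].

Put $\kappa_z=\operatorname{Cap}_{a(z)}(K_z)$, so that $q_z\Phi_z=\kappa_z\Gamma_z$. By Lemma 3.3, the maximum principle and Schauder estimates, $p_z^\varepsilon\to\kappa_z\mathcal G_z$ in $C^2_{\rm loc}(B_{r_0}(z)\setminus\{z\})$.

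Fix a nonnegative $\chi\in C_c^\infty(B_{r_0})$ equal to $1$ on $B_{r_0/2}$, and write $\chi_z=\chi(\cdot-z)$. On the annulus $B_{r_0}(z)\setminus B_{r_0/2}(z)$, define
$$e_z=a:D^2(\kappa_z\chi_z\mathcal G_z),\qquad e_z^\varepsilon=a:D^2(\chi_zp_z^\varepsilon),$$
and extend both by zero. Then $e_z^\varepsilon\to e_z$ uniformly. Both are bounded by $CN_z^{n-2}$.

Let $s\to0$ in the identity $\int m\,a:D^2(\chi_z\mathcal G^s)=0$. Since $m$ is continuous,
$$\int m\,e_z=m(z)\kappa_z .\tag{7.1}$$

Let $Z_k$ be the set of $z\in Z$ with $N_z\le k$ and $\operatorname{dist}(z,Z\setminus\{z\})\ge1/k$. Put
$$e^k=\sum_{z\in Z_k}e_z,\qquad U^k=\sum_{z\in Z_k}\kappa_z\chi_z\mathcal G_z .$$
The function $e^k$ is stationary, bounded and uniformly Hölder. By (7.1) and stationarity,
$$\bar\mu_k:=\langle me^k\rangle=\mathbb E\sum_{z\in Z_k\cap Q}m(z)\kappa_z\ \uparrow\ \bar\mu .$$

**Lower bound.** The case $t=0$ is part of Theorem A. Let $0<s<t$, and let $w$ be $(M,t,c)$-admissible. The function $\tilde w=w-sU^k$ tends to $+\infty$ at the points of $Z_k$, and
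$$a:(M+D^2\tilde w)+se^k\le c\quad\text{in }\mathbb R^n .$$
It is bounded below outside the disjoint balls $B_{1/(3k)}(z)$, $z\in Z_k$. By the minimum principle, it is bounded below everywhere.

Let $h_\varepsilon$ solve the corresponding rescaled equation in $B_1$, with equality and zero boundary values. Then $h_\varepsilon\le\varepsilon^2(\tilde w(\cdot/\varepsilon)+C)$. Evaluating at $\varepsilon y_0$, for a fixed $y_0\notin Z$, shows that the homogenized limit $h$ has $h(0)\le0$.

Since $\bar a:D^2h=c-\bar a:M-s\bar\mu_k$, this forces $c\ge\bar a:M+s\bar\mu_k$. Let $k\to\infty$ and $s\uparrow t$. We obtain $\bar F(M,t)\ge\bar a:M+t\bar\mu$. In particular, $\bar\mu<\infty$.

**Upper bound.** Fix $t'>t$ and $r<1$. Put $U^\varepsilon=\sum_z\chi_zp_z^\varepsilon$, summed over $z\in Z\cap B_{2/\varepsilon}$. By linearity, $a:D^2U^\varepsilon\le\sum_ze_z^\varepsilon$. Also $U^\varepsilon\ge\varepsilon^{-2}$ on the holes.

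Both $\sum_z|e_z^\varepsilon|$ and $|e^k|$ are at most $C\Theta$. The ergodic theorem and dominated convergence therefore give
$$\limsup_{\varepsilon\to0}\Big(\frac1{|B_{r/\varepsilon}|}\int_{B_{r/\varepsilon}}\Big|\sum_ze_z^\varepsilon-e^k\Big|^n\Big)^{1/n}<\eta_k,$$
where $\eta_k\to0$ is deterministic and independent of $r$.

Let $h_\varepsilon$ vanish on $\partial B_r$ and solve
$$a(x/\varepsilon):(M+D^2h_\varepsilon)+t'e^k(x/\varepsilon)=\bar a:M+t'\bar\mu_k .$$
Then $h_\varepsilon\to0$ uniformly. Consider
$$t'\varepsilon^2U^\varepsilon(\cdot/\varepsilon)+h_\varepsilon+\|h_\varepsilon\|_\infty,$$
and remove its remaining error by (S3). At the point $\varepsilon y_0$, the resulting function is at most $C\eta_kr^2$ for small $\varepsilon$. Lemma 5.3 gives
$$\bar F(M,t)\le\bar a:M+t'\bar\mu_k+C\eta_k.$$
Letting $k\to\infty$ and $t'\downarrow t$ proves the formula.

**The conjecture of [KLLY].** Their setting is $Z=\mathbb Z^n$, $K_z=\bar B_1$ and $f=g=0$. Their additional constraint $u_\varepsilon\ge0$ is then automatic. Comparing the two limit equations for a nonzero obstacle $0\le\varphi\in C_c^\infty(D)$ shows that their critical value equals $\bar\mu$.

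Let $\theta$ be a smooth positive $1$-periodic function on $\mathbb R$ with mean one, and put
$$a(y)=\operatorname{diag}\big(\theta(y_2),\theta(y_3),\dots,\theta(y_n),\theta(y_1)\big).$$
Then $\partial_{ij}a_{ij}=0$, so $m\equiv1$ and $\bar a=I$. On the other hand, $a(0)=\theta(0)I$. Hence
$$\bar\mu=\theta(0)\operatorname{Cap}_{\bar a}(\bar B_1),$$
and $\theta(0)$ can be any positive number. ∎

## 8. Pucci's operator: proof of Theorem C

Here $\Phi_z=|y|^{-\alpha}$ and $q_z=1$. The identity $\bar F(0,t)=t\bar F(0,1)$ follows from (1.1) and the homogeneity of $\mathcal M^-$.

Define $\rho$ by $n\rho^{\alpha+2}=\alpha(\alpha+2)t$. Let $u=u(r)$ be the continuous radial function with
$$u=\frac{r^2}2+\frac{\rho^nr^{2-n}}{n-2}\quad(r\ge\rho),\qquad u'=\frac n{\alpha+2}\big(r-\rho^{\alpha+2}r^{-\alpha-1}\big)\quad(r\le\rho).$$
Both formulas give $u'(\rho)=0$ and $u''(\rho)=n$, so $u\in C^2(0,\infty)$. Moreover $u''>0$, and $u'$ has the sign of $r-\rho$. Using $\Lambda(n-1)=\lambda(\alpha+1)$, one finds
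$$\mathcal M^-(D^2u)=n\lambda,\qquad u\sim tr^{-\alpha}\ \text{ as }r\to0 .$$

Let $\mathcal G$ be a periodic solution of $\Delta\mathcal G=|S^{n-1}|\big(1-\sum_{j\in\mathbb Z^n}\delta_j\big)$. In the unit cell centred at $0$, the function $\mathcal H=\mathcal G-r^{2-n}/(n-2)$ is smooth. In that cell put
$$v=u-r^2/2+\rho^n\mathcal H .$$
Outside $B_\rho$ we have $v=\rho^n\mathcal G$. So for small $t$, the function $v$ extends periodically, is $C^2$ off $\mathbb Z^n$, and has charge $t$ at each lattice point.

Put $c_\rho=n\lambda+\lambda|S^{n-1}|\rho^n$. In the cell, $I+D^2v=D^2u+\rho^nD^2\mathcal H$. Outside $B_{2\rho}$ this matrix is positive definite, so $\mathcal M^-(I+D^2v)=c_\rho$ there. Inside $B_{2\rho}$ the same identity holds up to $O(\rho^n)$. Hence
$$|\mathcal M^-(I+D^2v)-c_\rho|\le e,$$
where $e$ is smooth and periodic, with $\|e\|_{L^n(Q)}\le C\rho^{n+1}$.

By [E], there are a periodic $C^2$ function $h$ and a constant $\bar e\ge0$ with $\mathcal M^+(D^2h)+e=\bar e$. Apply the ABP estimate to $h+\bar e(R^2-|y|^2)/(2n\Lambda)$ in $B_R$, and let $R\to\infty$. This gives $\bar e\le C\rho^{n+1}$.

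Up to an additive constant, $v+h$ is $(I,t,c_\rho+\bar e)$-admissible. Thus $\bar F(I,t)\le c_\rho+\bar e$.

Conversely, $\mathcal M^-(I+D^2(v-h))\ge c_\rho-\bar e$. Let $w$ be $(I,t',c)$-admissible with $t'>t$. Then $w-v+h$ tends to $+\infty$ at each pole. It is bounded below outside fixed small balls around the poles, and hence everywhere by the minimum principle.

For $\theta>0$, the function $w-v+h+\theta|y|^2$ therefore has a minimum off $\mathbb Z^n$. Testing $w$ there gives $c\ge c_\rho-\bar e-2n\Lambda\theta$. Let $\theta\downarrow0$, and then let $t'\downarrow t$, using the continuity of $\bar F$. We conclude that $|\bar F(I,t)-c_\rho|\le C\rho^{n+1}$. ∎

**Remark 8.1 (finite mean charge is not enough).** Let $F=\mathcal M^+$, with exponent $\alpha=\lambda(n-1)/\Lambda-1\in(0,n-2)$. Take critical balls with i.i.d. radii centred on $\mathbb Z^n$. Since $n/(\alpha+2)>1$, we can arrange that $\mathbb Eq_0<\infty$ but $\mathbb Eq_0^{n/(\alpha+2)}=\infty$. The Borel–Cantelli lemma then gives $\limsup_{|z|\to\infty}q_z|z|^{-\alpha-2}=\infty$.

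For $t>0$, an admissible $w$ would satisfy, by comparison,
$$w(y)\ge\tfrac12tq_z\big(|y-z|^{-\alpha}-(2|z|)^{-\alpha}\big)-C|z|^2\quad\text{in }B_{2|z|}(z).$$
This forces $w\equiv\infty$. So in this example, formula (1.1) gives $\bar F(M,t)=+\infty$ for every $t>0$.

## References

[AS] S. Armstrong, C. Smart, *Stochastic homogenization of fully nonlinear uniformly elliptic equations revisited*, arXiv:1209.4741.

[ASS] S. Armstrong, B. Sirakov, C. Smart, *Fundamental solutions of homogeneous fully nonlinear elliptic equations*, Comm. Pure Appl. Math. 64 (2011).

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.

[CCKS] L. Caffarelli, M. Crandall, M. Kocan, A. Święch, *On viscosity solutions of fully nonlinear equations with measurable ingredients*, Comm. Pure Appl. Math. 49 (1996).

[CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

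[CL] L. Caffarelli, K.-A. Lee, *Viscosity method for homogenization of highly oscillating obstacles*, Indiana Univ. Math. J. 57 (2008).

[CM] D. Cioranescu, F. Murat, *Un terme étrange venu d'ailleurs I, II*, Collège de France Seminar, Vols. II–III, Pitman, 1982.

[CSW] L. Caffarelli, P. Souganidis, L. Wang, *Homogenization of fully nonlinear, uniformly elliptic and parabolic partial differential equations in stationary ergodic media*, Comm. Pure Appl. Math. 58 (2005).

[DFZ] F. Deangelis, M. Focardi, C. I. Zeppieri, *Stochastic homogenization of fractional obstacle problems*, arXiv:2604.09896.

[DKL] H. Dong, S. Kim, S. Lee, *Note on Green's functions of non-divergence elliptic operators with continuous coefficients*, Proc. Amer. Math. Soc. 151 (2023).

[E] L. C. Evans, *Periodic homogenisation of certain fully nonlinear partial differential equations*, Proc. Roy. Soc. Edinburgh A 120 (1992).

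[FS] E. Fabes, D. Stroock, *The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations*, Duke Math. J. 51 (1984).

[GHV] A. Giunti, R. Höfer, J. Velázquez, *Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes*, arXiv:1803.10214.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HK] S. Hwang, S. Kim, *Green's function for second order elliptic equations in non-divergence form*, Potential Anal. 52 (2020).

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

[KLLY] S. Kim, K.-A. Lee, S.-C. Lee, M. Yoo, *Homogenization of an obstacle problem with highly oscillating coefficients and obstacles*, arXiv:2410.09378.

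[LL1] K.-A. Lee, S.-C. Lee, *Viscosity method for random homogenization of fully nonlinear elliptic equations with highly oscillating obstacles*, Adv. Nonlinear Anal. 12 (2023).

[LL2] K.-A. Lee, S.-C. Lee, *The Wiener criterion for fully nonlinear elliptic equations*, arXiv:2301.00960.

[PV] G. Papanicolaou, S. R. S. Varadhan, *Diffusions with random coefficients*, in Statistics and Probability: Essays in Honor of C. R. Rao, North-Holland, 1982.

[Sa] N. Sato, *Homogenization for the Poisson equation in domains perforated by random closed sets*, arXiv:2602.19579.

[Sj] P. Sjögren, *On the adjoint of an elliptic linear differential operator and its potential theory*, Ark. Mat. 11 (1973).

[SZZ] L. Scardia, K. Zemas, C. I. Zeppieri, *Homogenisation of nonlinear Dirichlet problems in randomly perforated domains under minimal assumptions on the size of perforations*, Probab. Theory Related Fields (2024).
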